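\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[linktocpage]{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gE}{\mathbf{E}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gJ}{\mathbf{J}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gL}{\mathbf{L}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gU}{\mathbf{U}}
\newcommand{\gW}{\mathbf{W}}
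\newcommand{\gX}{\mathbf{X}}
\newcommand{\gY}{\mathbf{Y}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Barc}{\mathrm{Bar}}
\newcommand{\Mod}{\text{-}\mathsf{mod}}

\title{Smith--Toda complexes one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams has shown that a graded $E_2$-algebra over a field of positive characteristic, subject to standard connectivity and finiteness axioms, has Smith--Toda complexes with vanishing lines of slope arbitrarily close to 1. We give a short proof of all parts of this theorem. We take the algebra apart one cell at a time, and obtain the stabilisation maps from the homology of double loop spaces of spheres and the Hilbert basis theorem.

The same argument makes the stabilisation maps of each slope commute coherently, without the $E_3$-structure which the original theorem assumes for this purpose.
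\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Premise}
When the chains on a sequence of spaces assemble into a graded $E_2$-algebra $\gR$, homological stability says that the cofibre $\gR/\sigma$ of a stabilisation map has no homology below some line \cite{GKRW1}. For mapping class groups, Galatius, Kupers, and Randal-Williams \cite{GKRW2} found an endomorphism of $\gR/\sigma$ whose cofibre vanishes below a steeper line. Randal-Williams \cite[Theorem A]{RW} then proved that in positive characteristic this process can be continued quite generally, to reach any slope less than 1. He calls the resulting iterated cofibres \emph{Smith--Toda complexes}. Our purpose is to give a simpler proof of his theorem.

\subsection{Context and notation}
We keep the setting of \cite{RW}. Throughout, $\bk$ is a field of characteristic $p>0$, and we work in the $\infty$-category $\mathsf{D}(\bk)^\bZ$ of graded objects in its derived category, with the Day convolution product $\otimes$. An object $X$ has homotopy groups $\pi_{n,d}(X)=\pi_d(X(n))$, corepresented by spheres $S^{n,d}$. We call $n$ the \emph{grading}, $d$ the \emph{degree}, and $X\otimes S^{n,d}$ a \emph{shift} of $X$.

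We say that $X$ \emph{lies in} a region of the $(n,d)$-plane if its homotopy groups vanish outside that region. It has a \emph{slope $\mu$ vanishing line} if it lies in $d\geq \mu n+\kappa$ for some $\kappa$. A homotopy class of bidegree $(n,d)$ with $n>0$, or an endomorphism $X\otimes S^{n,d}\to X$, has \emph{slope} $\tfrac{d}{n}$. We abbreviate
$$\mu_m:=\tfrac{m}{m+1}\qquad\text{for } m\in\bN=\{0,1,2,\ldots\}.$$

Modules are left modules unless we say otherwise. An $\gR$-module is \emph{finite} if it belongs to the thick subcategory generated by the shifts of $\gR$. The axioms on an $E_2$-algebra $\gR$ are the following.
\begin{enumerate}
\item[(C)] $\gR$ lies in the quadrant $n,d\geq0$, and the unit $\bk\to\pi_{0,0}(\gR)$ is bijective. In particular $\gR$ has a unique augmentation.
\item[(SCE)] $\bk\otimes_\gR\bk$ lies in $d\geq n$.
\item[(F)] Each $\pi_{n,n}(\bk\otimes_\gR\bk)$ is finite-dimensional.
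\end{enumerate}

\subsection{The higher-order stability theorem}

\begin{MainThm}\label{thm:A}
Let $\gR$ be an $E_2$-algebra satisfying (C), (SCE), and (F), and let $\lambda<1$. There are $\gR$-module endomorphisms
$$\alpha_i:\gR/(\alpha_1,\ldots,\alpha_{i-1})\otimes S^{n_i,d_i}\lra\gR/(\alpha_1,\ldots,\alpha_{i-1}),\qquad 1\leq i\leq r,$$
where $\gR/(\alpha_1,\ldots,\alpha_i)$ denotes the cofibre of $\alpha_i$, with the following properties.
\begin{enumerate}[(i)]
\item Their slopes form a non-decreasing sequence of numbers $\mu_m<\lambda$.
\item If $N\in\bN$ is least with $\lambda\leq\mu_N$, then $\gR/(\alpha_1,\ldots,\alpha_r)$ has a vanishing line of slope $\mu_N$, and hence one of slope $\lambda$.
\item No $\alpha_i$ is nilpotent.
\item If $\alpha_s,\ldots,\alpha_t$ are the maps of a given slope, then they are induced by endomorphisms of $\gR/(\alpha_1,\ldots,\alpha_{s-1})$ which form a coherently commutative cube.
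\end{enumerate}
\end{MainThm}

This is \cite[Theorem A]{RW}, except that there part (iv) assumes that $\gR$ is an $E_3$-algebra. Removing that assumption is raised as a problem in \cite[Remark 9.3]{RW}. We obtain all four parts by iterating a single statement, in which ``commuting'' has the coherent meaning given in Section \ref{sec:Commuting}.

\begin{MainThm}\label{thm:B}
Let $\gR$ be an $E_2$-algebra satisfying (C), (SCE), and (F), and let $m\in\bN$. Every finite $\gR$-module $\gM$ with a slope $\mu_m$ vanishing line has commuting endomorphisms $t_1,\ldots,t_r$ of slope $\mu_m$, for some $r\geq0$, such that $\gM/(t_1,\ldots,t_r)$ has a slope $\mu_{m+1}$ vanishing line.
\end{MainThm}

\subsection{The method, and earlier work}
In \cite{RW}, parts (i) and (ii) of Theorem \ref{thm:A} come from the spectral sequence of the canonical multiplicative filtration of $\gR$ (Section 5 there). Part (iii) uses thick subcategories of filtered modules and the asymptotic uniqueness of their self-maps, in the manner of Hopkins--Smith \cite{HS} (Section 6). Part (iv) needs a second construction of the self-maps (Sections 7--9). That construction uses a nilpotence theorem, Koszul duality, the stability Hopf algebra, and theorems of Wilkerson \cite{Wilkerson} and Bajer--Sadofsky \cite{BS} on the cohomology of finite-dimensional Hopf algebras.

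We use none of these tools. The proof has three steps.
\begin{enumerate}[(1)]
\item We join $\bk$ to $\gR$ by a finite tower of $E_2$-algebras. Each map in it either is negligible at the slopes in question, or is an extension by a free $E_2$-algebra $\gK$ on one generator (Section \ref{sec:Towers}).
\item A finite module has a slope $\mu$ vanishing line exactly when the generators of the $\gK$'s of slope $<\mu$ act locally nilpotently on its base changes (Section \ref{sec:Detecting}).
\item A generator of slope exactly $\mu$ then has a power which lifts to an endomorphism. By induction up the tower, the obstructions for its $p$-th powers lie in a Noetherian module. They therefore satisfy a linear relation, and the relation gives the lift (Section \ref{sec:Existence}).
\end{enumerate}
Besides the formalism of $E_j$-algebras and their bar constructions, the only input is the classical description of the mod $p$ homology of the double loop space of a sphere.

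Several of the ideas are borrowed. Step (1) is modelled on Gray's analysis of the fibre of a pinch map \cite{Gray}, and on Lazard elimination for free Lie algebras. Step (2) is analogous to the vanishing line criteria of Miller--Wilkerson \cite{MW}, Palmieri \cite{Palmieri}, and Krause \cite{Krause}. Step (3) adapts the combination of transgression and the ascending chain condition used by Golod \cite{Golod} for $p$-groups and by Wilkerson \cite{Wilkerson} for Hopf algebras. Randal-Williams suggested in \cite[Remark 9.3]{RW} that Wilkerson's argument should need only $E_2$-operations. Three smaller arguments taken from \cite{RW} are credited and proved where they occur.

\begin{rem}\mbox{}
\begin{enumerate}[(i)]
\item Positive characteristic enters through Theorem \ref{thm:Cohen} (ii). An example of Burklund \cite[Section 10.3]{RW} shows that Theorem \ref{thm:A} is false rationally.
\item The machinery of \cite{RW} has further consequences, such as uniqueness and centrality of self-maps up to powers. We do not reprove these, nor the results on localisations in that paper.
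\end{enumerate}
\end{rem}

\section{Foundations}

We use \cite{HA} for algebras and modules. In particular, modules over an $E_2$-algebra form a monoidal category. Base change along an $E_2$-map is monoidal, and so restriction is lax monoidal. We write $Y/X$ for the cofibre of a map $X\to Y$.

\subsection{Vanishing lines}
Objects with a slope $\mu$ vanishing line are closed under shifts, cofibres, retracts, and $\otimes$. Call an object \emph{bounded below} if it lies in $n,d\geq-c$ for some $c$. Finite modules over an algebra satisfying (C) are bounded below. A bounded below object with a vanishing line also has one of every smaller slope.

The first lemma is a filtration argument which appears in the proof of \cite[Theorem 7.1]{RW}.

\begin{lem}\label{lem:Tensor}
Let $\gA$ satisfy (C), and let $\gL$ and $\gM$ be bounded below right and left $\gA$-modules. If either $\gL\otimes(\bk\otimes_\gA\gM)$ or $(\gL\otimes_\gA\bk)\otimes\gM$ lies in a given region, then so does $\gL\otimes_\gA\gM$.
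\end{lem}
\begin{proof}
Give $\gL$ its Postnikov filtration, and filter each layer by grading. Each subquotient occupies a single bidegree, so by (C) is a sum of shifts of the module $\bk$. The induced filtration of $\gL\otimes_\gA\gM$ thus has subquotients adding up to $\gL\otimes(\bk\otimes_\gA\gM)$. It is finite in each bidegree, because $\gL$ and $\gM$ are bounded below. The other case is symmetric.
\end{proof}

\begin{lem}\label{lem:Nil}
Let $f$ be an endomorphism of $X$ of slope $\leq\mu$ which acts locally nilpotently on $\pi_{*,*}(X)$. If $X/f$ has a slope $\mu$ vanishing line then so does $X$.
\end{lem}
\begin{proof}
Put $h=d-\mu n$. The kernel of $f_*$ is the image of the connecting map from $\pi_{*,*}(X/f)$, so $h$ has a lower bound on the non-zero homogeneous classes in this kernel. Any non-zero homogeneous class $a$ has a last non-zero iterate $f_*^j(a)$. This lies in the kernel, and $h(a)\geq h(f_*^j(a))$.
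\end{proof}

\subsection{Commuting endomorphisms}\label{sec:Commuting}
Let $\bk[t_i]$ be the free $E_1$-algebra on $S^{n_i,d_i}$, with $n_i>0$ and $d_i$ even. By \emph{commuting endomorphisms} $t_1,\ldots,t_r$ of an $\gR$-module $\gM$ we mean an action on $\gM$, in $\gR\Mod$, of
$$\bk[t_1,\ldots,t_r]:=\bk[t_1]\otimes\cdots\otimes\bk[t_r].$$
The tensor product of the $r$ arrows $t_i:\bk[t_i]\otimes S^{n_i,d_i}\to\bk[t_i]$ is a cube of modules over this algebra. Tensoring it with $\gM$ over $\bk[t_1,\ldots,t_r]$ gives a cube $[1]^r\to\gR\Mod$ whose edges in the $i$-th direction are shifts of $t_i$. These will be the cubes of Theorem \ref{thm:A} (iv).

The total cofibre $\gM/(t_1,\ldots,t_r)$ may be formed by taking cofibres one at a time in any order, and at each stage the remaining $t_i$ still act. Replacing the $t_i$ by powers replaces the total cofibre by a finite extension of its shifts.

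The following way of enlarging a cube is taken from \cite[Proposition 9.7]{RW}.

\begin{lem}\label{lem:End}
Let $\gR$ be an $E_2$-algebra, and $\gM$ a finite $\gR$-module with a slope $\mu$ vanishing line and commuting endomorphisms $t_1,\ldots,t_r$, where $r\geq0$. There is an $\gR$-module $\gH$ with a slope $\mu$ vanishing line, and a map $\gH\otimes_\gR\gM\to\gM$, such that:
\begin{enumerate}[(i)]
\item some $e\in\pi_{0,0}(\gH)$ acts as the identity;
\item each class in $\pi_{*,*}(\gH)$ of positive grading and even degree acts as the last member of a system of commuting endomorphisms $t_1,\ldots,t_r,t_{r+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The category of $\bk[t_1,\ldots,t_j]$-modules in $\gR\Mod$ is left tensored over $\gR\Mod$, compatibly with colimits. As an object of it, $\gM$ therefore has an endomorphism object $\gH_j\in\gR\Mod$. Take $\gH=\gH_r$. Then (i) is clear, and (ii) holds because $\bk[t_{r+1}]$ is free.

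The vanishing line may be checked in $\mathsf{D}(\bk)^\bZ$. There $\gH_0$ is in the thick subcategory generated by the shifts of $\gM$, since $\gM$ is finite. For $j\geq1$, $\gH_j$ is the fibre of the commutator with $t_j$, which maps $\gH_{j-1}$ to a shift of $\gH_{j-1}$.
\end{proof}

\subsection{Bar constructions and cells}\label{sec:Cells}
Write $\gE_j(V)$ for the free $E_j$-algebra on $V$. An $E_j$-algebra is an $E_1$-algebra in $E_{j-1}$-algebras, using any of the $j$ coordinate directions, and rotation identifies these choices. The functor $\Barc(\gA)=\bk\otimes_\gA\bk$ from augmented $E_j$-algebras to augmented $E_{j-1}$-algebras is symmetric monoidal, preserves colimits, and satisfies
$$\Barc(\gE_j(V))\simeq\gE_{j-1}(\Sigma V).$$
See \cite[Corollary 5.2.2.13]{HA} and \cite[Theorem 2.4]{HL}, or \cite[Section 5]{AF}. In particular $\Barc$ commutes with relative tensor products formed in another direction.

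Call an algebra $\gA$ \emph{reduced} if it vanishes in negative gradings and $\bk\to\gA(0)$ is an equivalence. To \emph{attach an $(n,d)$-cell} to a reduced $E_j$-algebra, where $n\geq1$, is to form a pushout along $\gE_j(S^{n,d-1})\to\bk$. This has no effect in gradings $<n$, and in grading $n$ it forms a mapping cone. Hence every reduced $E_j$-algebra $\gA$ has a \emph{cell structure}: it is the colimit of
$$\bk=\gA_0\lra\gA_1\lra\gA_2\lra\cdots,$$
where $\gA_n$ is obtained by simultaneously attaching cells of grading $n$ to $\gA_{n-1}$. One uses a cell for each element of a basis of $\pi_*(\gA(n)/\gA_{n-1}(n))$. By compactness of spheres, each cell may be taken to be attached to a finite subcomplex.

The functor $\Barc$ takes $(n,d)$-cells to $(n,d+1)$-cells. For $E_0$-algebras the attaching maps in a cell structure vanish for reasons of grading, so
\begin{equation}\label{eq:Count}
\Barc^j(\gA)\simeq\bk\oplus\bigoplus_{(n,d)\text{-cells of }\gA}S^{n,d+j}.
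\end{equation}
Thus the number of cells in each bidegree depends only on $\gA$.

Suppose that $\gA'$ is obtained from $\gA$ by simultaneously attaching $E_1$-cells, and let $V$ have a summand $S^{n,d}$ for each new $(n,d)$-cell. Counting the new cells in a word gives an exhaustive increasing filtration of $\gA'/\gA$ with layers
\begin{equation}\label{eq:Words}
\gA\otimes(V\otimes\gA)^{\otimes i},\qquad i\geq1.
\end{equation}
So a reduced $E_1$-algebra whose cells lie in $d\geq\mu n$ itself lies in $d\geq\mu n$. Likewise, if it has finitely many cells in each grading then it is \emph{locally finite}, meaning that $\pi_{n,*}$ has finite total dimension for each $n$.

\begin{defn}
A reduced $E_2$-algebra $\gA$ is \emph{standard} if its cells lie in $d\geq n-1$ and, for each $n$, the number $c_n(\gA)$ of its $(n,n-1)$-cells is finite.
\end{defn}

\begin{lem}\label{lem:Standard}\mbox{}
\begin{enumerate}[(i)]
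\item A standard algebra satisfies (C) and (SCE). If it has finitely many cells in each grading then it is locally finite.
\item A reduced $E_2$-algebra satisfying (SCE) and (F) is standard.
\end{enumerate}
\end{lem}
\begin{proof}
If $\gA$ is standard then the $E_1$-cells of $\Barc(\gA)$ lie in $d\geq n$, so $\Barc(\gA)$ does too. By \eqref{eq:Count} the $E_1$-cells of $\gA$ then lie in $d\geq n-1\geq0$, which gives (C). Local finiteness follows by the same two steps.

For (ii), suppose inductively that $\gA_{n-1}$ is standard. Both sides of the map $\Barc(\gA_{n-1})(n)\to\Barc(\gA)(n)$ vanish in degrees $<n$. So its cofibre does too, and $\pi_n$ of the cofibre is a quotient of $\pi_{n,n}(\Barc(\gA))$. This cofibre has one basis element of degree $d+1$ for each $(n,d)$-cell, so $\gA_n$ is standard.
\end{proof}

\subsection{The free $E_2$-algebra on one generator}\label{sec:Free}
For a given $n\geq1$ put
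\begin{equation}\label{eq:UK}
\gU:=\gE_3(S^{n,n-2}),\qquad\gK:=\bk\otimes_\gU\bk\simeq\gE_2(S^{n,n-1}).
\end{equation}
The cofibre of $\gX\to\bk\otimes_\gU\gX$ is natural in the $\gU$-module $\gX$, so the augmentation $\gU\to\bk$ induces a map $\bk/\gU\to\gK/\bk$. This is the homology suspension. We call a class of positive grading in $\pi_{*,*}(\gK)$ a \emph{suspension} if its image in $\pi_{*,*}(\gK/\bk)$ comes from $\pi_{*,*}(\bk/\gU)$.

\begin{thm}[F.~Cohen {\cite[Part III, Sections 1 and 3]{CLM}}]\label{thm:Cohen}\mbox{}
\begin{enumerate}[(i)]
\item $\pi_{*,*}(\gK)$ is the tensor product of a polynomial algebra and an exterior algebra on homogeneous generators. Each generator has slope $\mu_m$ for some $m$, and there are finitely many of each slope.
\item If $z$ is a polynomial generator, then $z^{p^j}$ is a suspension for all $j\geq0$, and has even degree for $j\geq1$.
\end{enumerate}
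\end{thm}

Let us explain how to read this from \cite{CLM}. By extension of scalars we may take $\bk=\bF_p$. Adding twice the grading to the degree is a symmetric monoidal autoequivalence of $\mathsf{D}(\bk)^\bZ$. After applying it and forgetting gradings, May's approximation theorem \cite{May} identifies $\gU$ and $\gK$ with the chains on $\Omega^3S^{3n+1}$ and $\Omega^2S^{3n+1}$.

Write $x$ for the fundamental class of $\gK$, $\xi$ for the top operation, and $\beta$ for the Bockstein. In our original degrees the generators are as follows.
\begin{itemize}
\item If $p=2$ there are polynomial generators $\xi^ix$ of bidegree $(2^in,2^in-1)$, for $i\geq0$.
\item If $p$ is odd and $n$ is even there are exterior generators $\xi^ix$ of bidegree $(p^in,p^in-1)$, for $i\geq0$, and polynomial generators $\beta\xi^ix$ of bidegree $(p^in,p^in-2)$, for $i\geq1$.
\item If $p$ and $n$ are odd then $x$ is a polynomial generator. The others are as in the previous case, with $x$ replaced by the bracket $[x,x]$ and $n$ by $2n$.
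\end{itemize}
This gives (i) and the claim about parity. The class $x$ is a suspension. Up to units, the homology suspension commutes with brackets, $\xi$, $\beta$, and the Dyer--Lashof operations $Q^s$. Finally, the $p$-th power of a class of degree $2s$ (or of degree $s$, if $p=2$) is given by $Q^s$, and on a triple loop space this operation is also defined one degree lower. This gives (ii).

\section{Taking an $E_2$-algebra apart}\label{sec:Towers}

In this section we construct the tower. Let $\mathsf{Red}$ be the symmetric monoidal $\infty$-category of reduced $E_2$-algebras, in which $\bk$ is a zero object. An $E_3$-algebra $\gU$ as in \eqref{eq:UK} is an associative algebra in $\mathsf{Red}$, so we may consider $\gU$-modules in $\mathsf{Red}$. They form a presentable category, as the monad $\gU\otimes-$ preserves sifted colimits. Its initial object is $\gU$ and its terminal object is $\bk$. The functor $\bk\otimes_\gU-$ from this category to $\mathsf{Red}$ is a left adjoint \cite[Proposition 4.6.2.17]{HA}.

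An \emph{elementary extension} is a map of the form $\gA\to\gS:=\bk\otimes_\gU\gA$, where $\gA$ is a $\gU$-module in $\mathsf{Red}$. By naturality it sits in a diagram of $E_2$-algebras
\begin{equation}\label{eq:Elem}
\begin{tikzcd}
\gU\rar\dar&\gA\rar\dar&\bk\dar\\
\bk\rar&\gS\rar&\gK.
\end{tikzcd}
\end{equation}
The right-hand square induces an equivalence of right $\gS$-modules
\begin{equation}\label{eq:Fibre}
\bk\otimes_\gA\gS\overset{\sim}\lra\gK.
\end{equation}
Indeed, on replacing the $\gU$-modules $\gA$ and $\bk$ by their bar resolutions, this map becomes the geometric realisation of the equivalences
$$\gU^{\otimes q+1}\otimes_{\gU^{\otimes q+1}\otimes\gA}(\gU^{\otimes q}\otimes\gA)\overset{\sim}\lra\gU^{\otimes q}.$$

\begin{defn}
Let $N\in\bN$. An \emph{$N$-tower} of length $\ell\geq0$ for $\gR$ is a sequence
$$\bk=\gS_{\ell+1}\lra\gR_\ell\lra\gS_\ell\lra\cdots\lra\gR_1\lra\gS_1\lra\gR_0=\gR$$
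of maps of $E_2$-algebras satisfying (C), such that:
\begin{enumerate}
\item[(T1)] for $0\leq i\leq\ell$, the object $\bk\otimes_{\gS_{i+1}}\gR_i$ lies in $d\geq\mu_Nn$;
\item[(T2)] for $1\leq i\leq\ell$, the map $\gR_i\to\gS_i$ is an elementary extension, and $\gR_i$ is locally finite and satisfies (SCE).
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:Tower}
An $E_2$-algebra satisfying (C), (SCE), and (F) has an $N$-tower for every $N$.
\end{thm}

We will first remove grading zero, and then alternately discard cells of large slope and eliminate a top cell.

\subsection{Removing grading zero}
Projection to grading zero is a map of $E_2$-algebras $\gR\to\gR(0)$. The pullback $\gR^+:=\bk\times_{\gR(0)}\gR$ is reduced and agrees with $\gR$ in positive gradings.

\begin{lem}\label{lem:Reduce}
If $\gR$ satisfies (C), (SCE), and (F), then $\gR^+$ is standard and $\bk\otimes_{\gR^+}\gR$ lies in $d\geq n$.
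\end{lem}
\begin{proof}
The cofibre $P=\gR/\gR^+$ lies in grading $0$ and degrees $\geq1$. As it occupies a single grading, $\gR^+$ acts on it through the augmentation. The fibre $\gJ$ of the right $\gR$-module map $\bk\otimes_{\gR^+}\gR\to\bk$ therefore has underlying object
$$\gJ\simeq\bk\otimes_{\gR^+}P\simeq\Barc(\gR^+)\otimes P.$$
Applying $-\otimes_\gR\bk$ to the definition of $\gJ$ gives a fibre sequence
$$\gJ\otimes_\gR\bk\lra\Barc(\gR^+)\lra\Barc(\gR).$$

Restrict to gradings $n\leq n_0$ for some $n_0\geq0$, and let $s\leq0$ be the least value of $d-n$ at which $\pi_{n,d}(\Barc(\gR^+))\neq0$. In these gradings $\gJ$ lies in $d-n\geq s+1$, and by Lemma \ref{lem:Tensor} and (SCE) so does $\gJ\otimes_\gR\bk$. Hence $\pi_{n,n+s}(\Barc(\gR^+))$ injects into $\pi_{n,n+s}(\Barc(\gR))$, which forces $s=0$. As $n_0$ was arbitrary, $\gR^+$ satisfies (SCE) and (F), and $\gJ$ lies in $d\geq n+1$. Now apply Lemma \ref{lem:Standard} (ii).
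\end{proof}

\subsection{Discarding cells of large slope}
The next estimate is closely related to \cite[Theorem 15.9]{GKRW1}.

\begin{lem}\label{lem:Steep}
Let $\gS$ be standard and $0\leq\mu\leq1$. If $\gR$ is obtained from $\gS$ by successively attaching $E_2$-cells lying in $d\geq\mu n$, then $\bk\otimes_\gS\gR$ lies in $d\geq\mu n$.
\end{lem}
\begin{proof}
The tensor product $\gW:=\bk\otimes_\gS\gR$ uses one of the two directions, and is a reduced $E_1$-algebra in the other. Taking bar constructions in the latter direction gives $\Barc(\gW)\simeq\bk\otimes_{\Barc(\gS)}\Barc(\gR)$, so
$$\Barc(\gW)/\bk\simeq\bk\otimes_{\Barc(\gS)}\big(\Barc(\gR)/\Barc(\gS)\big).$$
Now $\Barc(\gS)$ lies in $d\geq\mu n$, and $\Barc(\gR)$ is obtained from it by attaching $E_1$-cells in $d\geq\mu n+1$. By \eqref{eq:Words} the cofibre $\Barc(\gR)/\Barc(\gS)$ lies in $d\geq\mu n+1$, and by the bar resolution so does the displayed tensor product. By \eqref{eq:Count} the $E_1$-cells of $\gW$ lie in $d\geq\mu n$, and hence so does $\gW$.
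\end{proof}

\subsection{Eliminating a top cell}
The following construction has a topological model. If $F$ is the fibre of a pinch map $Y\cup e^j\to S^j$, then $\Omega^2(Y\cup e^j)$ is the homotopy quotient of $\Omega^2F$ by $\Omega^3S^j$.

\begin{prop}\label{prop:Eliminate}
Let $\gS$ be a standard algebra with finitely many cells, obtained from a subcomplex $\gS_-$ by attaching one $(n,n-1)$-cell. Then there is an elementary extension $\gA\to\gS$ in which $\gA$ is standard and locally finite, and
$$c_j(\gA)=c_j(\gS)\ \text{ for }j<n,\qquad c_n(\gA)=c_n(\gS)-1.$$
\end{prop}
\begin{proof}
Let $\gU=\gE_3(S^{n,n-2})$. The attaching map $\gE_2(S^{n,n-2})\to\gS_-$ and the natural map $\gE_2(S^{n,n-2})\to\gU$ let us form the pushout
\begin{equation*}
\begin{tikzcd}
\gU\otimes\gE_2(S^{n,n-2})\rar\dar&\gU\otimes\gS_-\dar\\
\gU\rar&\gA
\end{tikzcd}
\end{equation*}
of $\gU$-modules in $\mathsf{Red}$. The functor $\bk\otimes_\gU-$ takes it to the pushout defining $\gS$, so $\gS\simeq\bk\otimes_\gU\gA$.

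It remains to count the cells of $\gA$. The algebra $\Barc^2(\gU)$ is the free $E_1$-algebra on a class $v$ of bidegree $(n,n)$, and $\Barc^2(\gS)\simeq\bk\otimes_{\Barc^2(\gU)}\Barc^2(\gA)$. So there is a cofibre sequence
\begin{equation}\label{eq:Wang}
S^{n,n}\otimes\Barc^2(\gA)\overset{v}\lra\Barc^2(\gA)\lra\Barc^2(\gS).
\end{equation}
We claim that $v\cdot1=0$. The map $\gE_2(S^{n,n-2})\to\gU$ is an equivalence in gradings $\leq n$, so $v$ comes from $\Barc^2(\gE_2(S^{n,n-2}))$. The composite $\gE_2(S^{n,n-2})\to\gU\to\gA$ factors through $\gS_-$, so $v\cdot1$ comes from $\pi_{n,n}(\Barc^2(\gS_-))$. This group vanishes because $\gS_-$ has no $(n,n-2)$-cells.

Write $a(j,d)$ and $s(j,d)$ for the numbers of $(j,d)$-cells of $\gA$ and $\gS$, taken to be zero for $j\leq0$. By \eqref{eq:Count} and the claim, \eqref{eq:Wang} gives
$$a(j,d)\leq s(j,d)+a(j-n,d-n).$$
By induction on $j$, the algebra $\gA$ is standard and has finitely many cells in each grading. It is thus locally finite by Lemma \ref{lem:Standard} (i). In gradings $<n$ the second map of \eqref{eq:Wang} is an equivalence, and in grading $n$ we get an exact sequence
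\begin{equation*}
0\lra\pi_{n,n+1}(\Barc^2(\gA))\lra\pi_{n,n+1}(\Barc^2(\gS))\lra\bk\lra0.
\end{equation*}
This gives the stated values of $c_j(\gA)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Tower}}
Suppose first that $\gR$ is standard. We use induction on $(c_1(\gR),\ldots,c_N(\gR))\in\bN^N$ in the lexicographic order, which is a well-order. Call the $(j,j-1)$-cells with $j\leq N$ \emph{low}. There are finitely many of them, and all other cells lie in $d\geq\mu_Nn$. If there are none, then $\bk\to\gR$ is an $N$-tower by Lemma \ref{lem:Steep}.

Otherwise, let $n$ be the largest grading of a low cell. Choose a finite subcomplex $\gS_1$ of $\gR$ consisting of all the low cells and some further cells of grading $<n$. The map $\gS_1\to\gR$ satisfies (T1) by Lemma \ref{lem:Steep}. A low cell of grading $n$ can be attached last in $\gS_1$, so Proposition \ref{prop:Eliminate} gives a map $\gR_1\to\gS_1$ satisfying (T2). The algebra $\gR_1$ is standard, and its sequence $(c_1,\ldots,c_N)$ is lexicographically smaller than that of $\gR$. So it has an $N$-tower, which we extend by $\gR_1\to\gS_1\to\gR$.

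For general $\gR$, take an $N$-tower for the standard algebra $\gR^+$ and compose its last map with $\gR^+\to\gR$. As
$$\bk\otimes_{\gS_1}\gR\simeq(\bk\otimes_{\gS_1}\gR^+)\otimes_{\gR^+}\gR,$$
condition (T1) still holds by Lemmas \ref{lem:Tensor} and \ref{lem:Reduce}.\qed

\section{Detecting vanishing lines}\label{sec:Detecting}

Fix an $N$-tower of length $\ell$ for $\gR$. For $1\leq i\leq\ell$ let $\gS_i\to\gK_i$ be the map in \eqref{eq:Elem}. Restriction followed by base change gives an exact lax monoidal functor
$$\Phi_i:\gR\Mod\lra\gK_i\Mod,\qquad\Phi_i(\gM):=\gK_i\otimes_{\gS_i}\gM.$$
By \eqref{eq:Fibre} and transitivity of base change we have
\begin{equation}\label{eq:Phi}
\Phi_i(\gM)\simeq\bk\otimes_{\gR_i}\gM,\qquad\bk\otimes_{\gK_i}\Phi_i(\gM)\simeq\bk\otimes_{\gS_i}\gM.
\end{equation}

\begin{prop}\label{prop:Detect}
Let $0\leq\mu\leq\mu_N$. A finite $\gR$-module $\gM$ has a slope $\mu$ vanishing line if and only if, for each $i$, every polynomial generator of $\pi_{*,*}(\gK_i)$ of slope $<\mu$ acts locally nilpotently on $\pi_{*,*}(\Phi_i(\gM))$.
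\end{prop}
\begin{proof}
In this proof all vanishing lines have slope $\mu$. If $\gM$ has a vanishing line then so does $\Phi_i(\gM)\simeq\bk\otimes_{\gR_i}\gM$, by Lemma \ref{lem:Tensor} and (SCE) for $\gR_i$. Classes of smaller slope must then act locally nilpotently.

For the converse we pass down the tower. As $\gM$ is finite, $\bk\otimes_{\gR_0}\gM$ is finite-dimensional and so has a vanishing line. If $\bk\otimes_{\gR_i}\gM$ has a vanishing line, then so does
$$\bk\otimes_{\gS_{i+1}}\gM\simeq(\bk\otimes_{\gS_{i+1}}\gR_i)\otimes_{\gR_i}\gM,$$
by (T1) and Lemma \ref{lem:Tensor}.

Suppose now that $\bk\otimes_{\gS_i}\gM$ has a vanishing line, with $1\leq i\leq\ell$. Let $z_1,\ldots,z_s$ be the polynomial generators of $\pi_{*,*}(\gK_i)$ of slope $<\mu$. They form a regular sequence, and the only other generators of slope $<\mu$ are finitely many exterior ones. Hence $\gK_i/(z_1,\ldots,z_s)$ has a vanishing line. By \eqref{eq:Phi} and Lemma \ref{lem:Tensor}, so does
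$$\Phi_i(\gM)/(z_1,\ldots,z_s)\simeq\gK_i/(z_1,\ldots,z_s)\otimes_{\gK_i}\Phi_i(\gM).$$
By the hypothesis and the long exact sequences, each $z_j$ acts locally nilpotently on the homotopy groups of $\Phi_i(\gM)/(z_1,\ldots,z_{j-1})$. Applying Lemma \ref{lem:Nil} $s$ times shows that $\Phi_i(\gM)\simeq\bk\otimes_{\gR_i}\gM$ has a vanishing line.

Alternating these two steps, we reach $\bk\otimes_{\gS_{\ell+1}}\gM=\gM$.
\end{proof}

\section{Existence of Smith--Toda complexes}\label{sec:Existence}

Say that an $E_2$-algebra has \emph{property $\mathrm{P}_N$} if the conclusion of Theorem \ref{thm:B} holds for its finite modules for all $m<N$. We will prove this property by induction up an $N$-tower.

\subsection{Finite generation along a line}
The inductive hypothesis is used in the following form.

\begin{lem}\label{lem:Noeth}
Let $\gA$ be a locally finite $E_2$-algebra satisfying (C) and $\mathrm{P}_N$. Let $m<N$, and let $\gH$ be any $\gA$-module with a slope $\mu_m$ vanishing line. Then every module map $\gA\to\gH$ factors through a finite $\gA$-module $\gX$ having commuting endomorphisms $t_1,\ldots,t_r$ of slope $\mu_m$ such that
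$$G(\gX):=\bigoplus_{d=\mu_mn-1}\pi_{n,d}(\gX)$$
is a Noetherian $\bk[t_1,\ldots,t_r]$-module.
\end{lem}
\begin{proof}
We first show that for each $j\leq m$ the map factors through a finite module with a slope $\mu_j$ vanishing line. For $j=0$ we use $\gA$ itself. Suppose that $f:\gY\to\gH$ is such a factorisation for some $j<m$, and let $u_1,\ldots,u_s$ be endomorphisms of $\gY$ of slope $\mu_j$ given by $\mathrm{P}_N$.

The object of maps from a finite module to $\gH$ has a slope $\mu_m$ vanishing line. As $\mu_j<\mu_m$, the map $f\circ u_1^{q_1}$ is null for some $q_1$, so $f$ extends over $\gY/u_1^{q_1}$. Repeating this with $u_2,\ldots,u_s$ extends $f$ over some $\gY/(u_1^{q_1},\ldots,u_s^{q_s})$. This module is finite and has a slope $\mu_{j+1}$ vanishing line.

Let $\gX$ be the module obtained for $j=m$, let $t_1,\ldots,t_r$ be given by $\mathrm{P}_N$, and put $G_i:=G(\gX/(t_1,\ldots,t_i))$. The module $\gX/(t_1,\ldots,t_r)$ is bounded below and locally finite, and has a vanishing line of slope $>\mu_m$. So $G_r$ is finite-dimensional. The long exact sequences give injections
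$$G_{i-1}/t_iG_{i-1}\lra G_i$$
of $\bk[t_{i+1},\ldots,t_r]$-modules. If the target is Noetherian then the source is finitely generated. The grading on $G_{i-1}$ is bounded below, so $G_{i-1}$ is then finitely generated over $\bk[t_i,\ldots,t_r]$ by the graded Nakayama lemma, and Noetherian by the Hilbert basis theorem. By downward induction $G_0=G(\gX)$ is Noetherian.
\end{proof}

\subsection{Lifting powers of generators}

\begin{prop}\label{prop:Lift}
Let $\gA\to\gS$ be an elementary extension, with $\gA$ locally finite and satisfying (C) and $\mathrm{P}_N$. Let $m<N$, let $\gH$ be an $\gS$-module with a slope $\mu_m$ vanishing line, and let $e\in\pi_{0,0}(\gH)$. If $z\in\pi_{*,*}(\gK)$ is a polynomial generator of slope $\mu_m$, then for all large $j$ the class $z^{p^j}\otimes e$ is in the image of
$$\pi_{*,*}(\gH)\lra\pi_{*,*}(\gK\otimes_\gS\gH).$$
\end{prop}
\begin{proof}
Use Lemma \ref{lem:Noeth} to factor $e$ as $\gA\overset{\iota}\to\gX\to\gH$, and put $\overline{\gX}:=\bk\otimes_\gA\gX$. This is finite-dimensional, since $\gX$ is finite. By naturality along $\gS\otimes_\gA\gX\to\gH$, it suffices to lift $z^{p^j}\otimes\iota$ along the middle vertical map of
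\begin{equation*}
\begin{tikzcd}
\gX\rar\dar&\gS\otimes_\gA\gX\rar\dar&(\gS/\gA)\otimes_\gA\gX\dar\\
\overline{\gX}\rar&\gK\otimes\overline{\gX}\rar&(\gK/\bk)\otimes\overline{\gX}.
\end{tikzcd}
\end{equation*}
This is the map of cofibre sequences obtained by applying $-\otimes_\gA\gX$ to the right-hand square of \eqref{eq:Elem}.

By \eqref{eq:Elem} the homology suspension factors as $\bk/\gU\to\gS/\gA\to\gK/\bk$. So by Theorem \ref{thm:Cohen} (ii) there are classes $w_j\in\pi_{*,*}(\gS/\gA)$ mapping to $z^{p^j}$, for all $j\geq0$. Their boundaries $y_j:=\partial w_j\in\pi_{*,*}(\gA)$ lie on the line $d=\mu_mn-1$, so $y_j\cdot\iota\in G(\gX)$.

As $G(\gX)$ is Noetherian, there is a $b$ such that the $y_i\cdot\iota$ with $i<b$ generate the same submodule as all the $y_j\cdot\iota$. For $j\geq b$ we can therefore write
$$y_j\cdot\iota=\sum_{i<b}f_{ij}(y_i\cdot\iota)=\sum_{i<b}y_i\cdot f_{ij}(\iota)$$
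with $f_{ij}\in\bk[t_1,\ldots,t_r]$ homogeneous. The second equality holds because the $t$'s are $\gA$-linear and of even degree. This relation says that
$$w_j\otimes\iota-\sum_{i<b}w_i\otimes f_{ij}(\iota)\in\pi_{*,*}((\gS/\gA)\otimes_\gA\gX)$$
has zero boundary. So it lifts to a class $\alpha\in\pi_{*,*}(\gS\otimes_\gA\gX)$.

The grading of $f_{ij}(\iota)$ is $p^j-p^i$ times that of $z$. As $\overline{\gX}$ is finite-dimensional, for large $j$ all the $f_{ij}(\iota)$ with $i<b$ map to zero in it. The image of $\alpha$ in $\pi_{*,*}(\gK\otimes\overline{\gX})$ then differs from $z^{p^j}\otimes\iota$ by a class coming from $\overline{\gX}$. For large $j$ that class vanishes too, again by its grading.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Theorem \ref{thm:Tower} it suffices to show that an $E_2$-algebra $\gR$ with an $N$-tower has property $\mathrm{P}_N$. We use induction on the length $\ell$ of the tower. For $1\leq i\leq\ell$ the algebra $\gR_i$ has a shorter $N$-tower, so has property $\mathrm{P}_N$. Thus Proposition \ref{prop:Lift} applies to each $\gR_i\to\gS_i$.

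Let $m<N$, and let $\gM$ be a finite $\gR$-module with a slope $\mu_m$ vanishing line. List the polynomial generators of slope $\mu_m$ of all the $\pi_{*,*}(\gK_i)$ as $z_1,\ldots,z_r$, with $z_a$ belonging to $\gK_{i(a)}$. (If $\ell=0$ this list is empty.) We construct commuting endomorphisms $t_1,\ldots,t_r$ of $\gM$, of slope $\mu_m$, such that
\begin{equation}\label{eq:SelfMap}
t_a\text{ acts on }\pi_{*,*}(\Phi_{i(a)}(\gM))\text{ as multiplication by }z_a^{q_a},\text{ for some }q_a\geq1.
\end{equation}

Given $t_1,\ldots,t_{a-1}$, take $\gH$ and $e$ from Lemma \ref{lem:End}, and write $i=i(a)$. Proposition \ref{prop:Lift} provides a class $\alpha\in\pi_{*,*}(\gH)$ of even degree with
$$1\otimes\alpha=z_a^{q_a}\otimes e\in\pi_{*,*}(\Phi_i(\gH))$$
for some power $q_a$ of $p$. Let $t_a$ be the endomorphism by which $\alpha$ acts. As $\Phi_i$ is lax monoidal there is a pairing $\Phi_i(\gH)\otimes_{\gK_i}\Phi_i(\gM)\to\Phi_i(\gM)$, under which $1\otimes\alpha$ acts as $\Phi_i(t_a)$ and $1\otimes e$ acts as the identity. This proves \eqref{eq:SelfMap}.

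We now apply Proposition \ref{prop:Detect} to $\gM':=\gM/(t_1,\ldots,t_r)$ with $\mu=\mu_{m+1}$. By Theorem \ref{thm:Cohen} (i), a polynomial generator of slope $<\mu_{m+1}$ either has slope $<\mu_m$ or is one of the $z_a$. Those of slope $<\mu_m$ act locally nilpotently by the forward direction of that proposition, since $\gM'$ has a slope $\mu_m$ vanishing line.

As for $z_a$, by \eqref{eq:SelfMap} and the long exact sequence $z_a^{2q_a}$ annihilates $\pi_{*,*}(\Phi_{i(a)}(\gM/t_a))$. The module $\gM'$ is a finite extension of shifts of $\gM/t_a$, so $z_a$ also acts nilpotently on $\pi_{*,*}(\Phi_{i(a)}(\gM'))$. Hence $\gM'$ has a slope $\mu_{m+1}$ vanishing line.\qed

\subsection{Proof of Theorem \ref{thm:A}}
Let $N\in\bN$ be least with $\lambda\leq\mu_N$. By (C) the module $\gM_0:=\gR$ has a vanishing line of slope $\mu_0=0$. For $m=0,\ldots,N-1$ in turn, apply Theorem \ref{thm:B} to $\gM_m$, choosing $t_1,\ldots,t_r$ with $r$ as small as possible, and set
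$$\gM_{m+1}:=\gM_m/(t_1,\ldots,t_r).$$
This is finite and has a slope $\mu_{m+1}$ vanishing line. Take the $\alpha$'s to be the maps induced by $t_j$ on $\gM_m/(t_1,\ldots,t_{j-1})$, ordered first by $m$ and then by $j$. Their iterated cofibre is $\gM_N$, and (i), (ii), and (iv) hold by construction.

Part (iii) follows from minimality, as in \cite[Proposition 9.10]{RW}. Suppose that $t_j$ were nilpotent on $\gM_m/(t_1,\ldots,t_{j-1})$. By the long exact sequences it would act nilpotently on the homotopy groups of $\gY:=\gM_m/(t_i:i\neq j)$. As $\gY/t_j\simeq\gM_{m+1}$, Lemma \ref{lem:Nil} would give $\gY$ a slope $\mu_{m+1}$ vanishing line. This contradicts the choice of $r$.\qed

\begin{thebibliography}{99}

\bibitem{AF}
D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015), 1045--1084.

\bibitem{BS}
A.~M.~Bajer and H.~Sadofsky, \emph{Cohomology of finite-dimensional connected cocommutative Hopf algebras}, J. Pure Appl. Algebra \textbf{94} (1994), 115--126.

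\bibitem{CLM}
F.~R.~Cohen, T.~J.~Lada, and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{GKRW1}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{GKRW2}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 1--61.

\bibitem{Golod}
E.~S.~Golod, \emph{The cohomology ring of a finite $p$-group}, Dokl. Akad. Nauk SSSR \textbf{125} (1959), 703--706.

\bibitem{Gray}
B.~Gray, \emph{On the homotopy groups of mapping cones}, Proc. London Math. Soc. (3) \textbf{26} (1973), 497--520.

\bibitem{HL}
G.~Heuts and M.~Land, \emph{Formality of $\mathbb{E}_n$-algebras and cochains on spheres}, arXiv:2407.00790.

\bibitem{HS}
M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. (2) \textbf{148} (1998), 1--49.

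\bibitem{Krause}
A.~Krause, \emph{Periodicity in motivic homotopy theory and over $BP_*BP$}, Ph.D. thesis, Universit\"at Bonn, 2018.

\bibitem{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{May}
J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{MW}
H.~Miller and C.~Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra \textbf{22} (1981), 293--307.

\bibitem{Palmieri}
J.~H.~Palmieri, \emph{Stable homotopy over the Steenrod algebra}, Mem. Amer. Math. Soc. \textbf{151} (2001), no.~716.

\bibitem{RW}
O.~Randal-Williams, \emph{A chromatic approach to homological stability}, arXiv:2508.20629.

\bibitem{Wilkerson}
C.~Wilkerson, \emph{The cohomology algebras of finite-dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
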